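\documentclass[a4paper]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\Orth}{\mathrm{O}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Trans}{\operatorname{Trans}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Normal Structure of Isotropic Orthogonal Groups\\ without Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a quadratic module $(M,q)$ over a commutative ring be the orthogonal sum of two hyperbolic planes and a module $M_0$ whose scalar products generate the unit ideal.
We give a short self-contained proof of the standard classification of $\EO$-normal subgroups of $\Orth(M,q)$.
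It includes Danilevich's theorem, in which $M_0$ is projective and semiregular of odd rank at least $3$.
\end{abstract}

\section{Introduction}

J.~Wilson~\cite{wilson} and I.~Golubchik~\cite{golubchik} showed that, for a commutative ring $K$ and $n\ge3$, a subgroup of $\GL(n,K)$ normalized by the elementary matrices has a well-defined level.
This is an ideal $I$ for which the subgroup lies between the relative elementary group $\mathrm E(n,K,I)$ and the full congruence group $\mathrm C(n,K,I)$.
L.~Vaserstein~\cite{vaserstein86} and E.~Abe~\cite{abe} carried the description over to Chevalley groups, where a level may be a pair of ideals when $2$ is not a unit.

Among non-split groups, isotropic orthogonal groups were studied by Vaserstein~\cite{vaserstein88}.
For reductive groups of isotropic rank at least $2$, normality of the elementary subgroup is due to V.~Petrov and A.~Stavrova~\cite{petrov-stavrova}, and the classification with invertible structure constants to Stavrova and A.~Stepanov~\cite{stavrova-stepanov}.
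In Witt index at least $3$, odd unitary groups were treated with no condition on $2$ by A.~Bak and R.~Preusser~\cite{bak-preusser} and by Preusser~\cite{preusser-odd}, the latter using Petrov's commutator formula~\cite{petrov}.

L.~Danilevich~\cite{danilevich} obtained the classification for $\Orth(M,q)$ over any commutative ring when $M$ is the sum of just two hyperbolic planes and a semiregular projective module $M_0$ of odd rank $n\ge3$.
His proof is the only one we know.
It derives normality of $\EO(M,q)$ from a Gauss decomposition over local rings, by Noetherian reduction and clearing denominators.
The passage to relative groups then uses the local structure of semiregular forms, a reduction to finitely generated levels, perfectness and the Hall--Witt identity.

We prove the same classification (Theorem~\ref{main}) without any of these steps.
The main tool is an observation in linear algebra (Lemma~\ref{bilinear}): a bilinear map which vanishes on the $\EO$-orbits of the pairs of hyperbolic basis vectors $(e_i,e_j)$, $j\ne\pm i$, is a multiple of the scalar product.
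Applied to $(a,b)\mapsto\ip ub a-\ip ua b$, it shows that transvections are elementary.
Applied to $(a,b)\mapsto\ip{ga}b$, it recognizes the isometries $g$ that are scalar modulo a level.
The only property of $M_0$ we need is that its scalar products generate the unit ideal, so $M_0$ may be degenerate and need not be projective or finitely generated.
Under this assumption the argument also yields
\begin{itemize}
\item normality of $\EO(M,q)$ in $\Orth(M,q)$ (Corollary~\ref{normality});
\item the commutator formula for the full congruence subgroup (Proposition~\ref{commutator});
\item a description of the transporter that bounds a subgroup from above (Proposition~\ref{transporter}).
\end{itemize}

Several ideas are borrowed, although we prove everything we use.
The calculus of Eichler--Siegel--Dickson transvections is classical; see~\cite{petrov,voronetsky}.
Splitting a transvection along vectors $\ip ub a-\ip ua b$ comes from the work of A.~Suslin and V.~Kopeiko~\cite{suslin-kopeiko} and from decomposition of unipotents~\cite{stepanov-vavilov}.
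Doubling is M.~Stein's device~\cite{stein}, and we use the doubled module of~\cite{danilevich}.
Lemmas~\ref{semiregular} and~\ref{level} are versions of lemmas in~\cite{danilevich}.
Lemma~\ref{first-extraction} is a coordinate-free form of the main computation there, which follows Preusser's method of stabilizing a column (see~\cite{preusser-revisited}).

\section{Basic Definitions}

We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$.
Fix a commutative unital ring $K$ and a $K$-module $M_0$ with a quadratic form $q_0$, and put
\[
M=Ke_{-2}\oplus Ke_{-1}\oplus M_0\oplus Ke_1\oplus Ke_2,\qquad
q\Bigl(m+\sum_i c_ie_i\Bigr)=q_0(m)+c_{-1}c_1+c_{-2}c_2 .
\]
The scalar product is $\ip xy=q(x+y)-q(x)-q(y)$, and $x^\perp=\{y\in M\mid\ip xy=0\}$.
A vector $u$ is \emph{isotropic} if $q(u)=0$; it need not be unimodular.
Let $G=\Orth(M,q)$ be the group of linear automorphisms of $M$ preserving $q$.

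The letters $i,j$ always denote elements of $\{\pm1,\pm2\}$ with $j\ne\pm i$, and $m,m'$ denote vectors of $M_0$.
Put $W_i=Ke_{-j}\oplus M_0\oplus Ke_j$, so that $e_i^\perp=Ke_i\oplus W_i$.
From Section~\ref{sec-normality} on we assume that
\begin{equation}\tag{U}\label{U}
\text{the elements $\ip m{m'}$ generate the unit ideal of $K$.}
\end{equation}
Equivalently, every element of $K$ is a finite sum of elements $\ip m{m'}$.

\subsection{Semiregular Forms}

For odd $n$, take the symmetric $n\times n$ matrix with diagonal entries $2\xi_k$ and off-diagonal entries $\xi_{kl}=\xi_{lk}$.
Half of its determinant is a polynomial $P_n\in\mathbb Z[\xi_k,\xi_{kl}]$, see~\cite[IV.3.1.2]{knus}.
A form $q_0$ on a projective module $M_0$ of rank $n$ is \emph{semiregular} if the values of $P_n$ at $\xi_k=q_0(m_k)$, $\xi_{kl}=\ip{m_k}{m_l}$, for all $m_1,\dots,m_n\in M_0$, generate the unit ideal.

\begin{lemma}\label{semiregular}
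A semiregular projective module $M_0$ of odd rank $n\ge3$ satisfies~\eqref{U}.
\end{lemma}
\begin{proof}
Modulo the $\xi_{kl}$, the polynomial $P_n$ equals $2^{n-1}\xi_1\cdots\xi_n$, which is a multiple of $2\xi_1$.
As $2q_0(m_1)=\ip{m_1}{m_1}$, all the values in question lie in the ideal generated by the scalar products.
\end{proof}

\subsection{Transvections and Their Relations}

For isotropic $u$ and $v\in u^\perp$, the \emph{transvection} $T(u,v)$ is given by
\[
T(u,v)x=x+\ip ux v-\bigl(\ip vx+q(v)\ip ux\bigr)u .
\]
It fixes every vector orthogonal to both $u$ and $v$.

\begin{lemma}
Transvections belong to $G$. For isotropic $u$ and for $v,w\in u^\perp$, $c\in K$, $g\in G$,
\begin{align}
&T(u,v)T(u,w)=T(u,v+w),\tag{R1}\label{R1}\\
&T(cu,v)=T(u,cv),\qquad T(u,cu)=1,\tag{R2}\label{R2}\\
&T(u,v)=T(v,-u)\quad\text{if }q(v)=0,\tag{R3}\label{R3}\\
&{}^gT(u,v)=T(gu,gv),\qquad [g,T(u,v)]=T(u,gv-v)\quad\text{if }gu=u.\tag{R4}\label{R4}
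\end{align}
If $u'$ is isotropic and orthogonal to $u$ and $v$, then
\begin{equation}\tag{R5}\label{R5}
T(u+u',v)=T(u,v-q(v)u')\,T(u',v).
\end{equation}
\end{lemma}
\begin{proof}
Let $x\in M$, $\alpha=\ip ux$ and $\gamma=\ip vx$. Then
\[
q(T(u,v)x)=q(x)+\alpha^2q(v)+\alpha\gamma-(\gamma+q(v)\alpha)\alpha=q(x).
\]
The scalar products of $T(u,w)x$ with $u$ and $v$ are $\alpha$ and $\gamma+\alpha\ip vw$.
This gives~\eqref{R1}, and so $T(u,v)$ is invertible.
Relations \eqref{R2}--\eqref{R4} follow at once from the definition and~\eqref{R1}.

Put $\alpha'=\ip{u'}x$.
The scalar products of $T(u',v)x$ with $u$ and $v-q(v)u'$ are $\alpha$ and $\gamma+q(v)\alpha'$.
Hence both sides of~\eqref{R5} send $x$ to
$x+(\alpha+\alpha')v-\bigl(\gamma+q(v)(\alpha+\alpha')\bigr)(u+u')$.
\end{proof}

\subsection{Elementary Subgroup}

By~\eqref{R1}, $U(u)=\{T(u,v)\mid v\in u^\perp\}$ is an abelian group.
The \emph{elementary subgroup} $E=\EO(M,q)$ is generated by the four groups $U(e_i)$, that is, by the $T(e_i,v)$ with $v\in W_i$.
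This is the group of~\cite{danilevich}, whose generators are $T_{ij}(c)=T(e_{-j},ce_i)$ and $T_i(m)=T(e_{-i},m)$.
A subgroup of $G$ is \emph{$\EO$-normal} if $E$ normalizes it.

We record two formulae:
\begin{align}
T(e_{-j},v)e_j&=e_j+v-q(v)e_{-j}&&(v\in W_j),\label{orbit}\\
[T(e_{-i},ce_j),T(e_i,m)]&=T(e_j,cm-cq(m)e_i)&&(c\in K).\label{chevalley}
\end{align}
The first is the definition.
For the second, $T(e_{-i},ce_j)$ conjugates $T(e_i,m)$ to $T(ce_j+e_i,m)$, and \eqref{R5}, \eqref{R2} apply.

\section{Bilinear Maps}

Call $(\eps e_i,\eps e_j)$, where $\eps\in E$, a \emph{standard pair}, and call its members \emph{standard vectors}.
They are isotropic and orthogonal to each other.

\begin{lemma}\label{span}
The standard vectors $a$ with $\ip a{e_{-1}}=1$ span $M$.
\end{lemma}
\begin{proof}
By~\eqref{orbit}, they include $e_1+v-q(v)e_{-1}$ for all $v\in W_1$.
The choices $v=0$, $v=e_{\pm2}$, $v=e_2+e_{-2}$ and $v=m$ show in turn that the span contains $e_1$, $e_{\pm2}$, $e_{-1}$ and $M_0$.
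\end{proof}

\begin{lemma}\label{bilinear}
Let $X$ be a $K$-module, and let a bilinear map $\beta\colon M\times M\to X$ vanish on all standard pairs.
Then $\beta(a,b)=\ip ab\,\beta(e_1,e_{-1})$ for all $a,b\in M$.
\end{lemma}
\begin{proof}
For $v\in Ke_i\oplus M_0$ the transvection $T(e_{-j},v)$ fixes $e_i$, so the pair $(e_i,\,e_j+v-q(v)e_{-j})$ is standard.
Since $\beta(e_i,e_{\pm j})=0$, we get $\beta(e_i,v)=0$.
Thus $\beta(e_i,e_i^\perp)=0$.
The set of standard pairs is stable under $E$ and under exchanging the two members.
Therefore $\beta(a,a^\perp)=\beta(a^\perp,a)=0$ for every standard vector $a$.

By Lemma~\ref{span}, it is enough to prove the formula for standard $a$ with $\ip a{e_{-1}}=1$.
In that case $b-\ip ab e_{-1}\in a^\perp$ and $a-e_1\in e_{-1}^\perp$, whence
\[
\beta(a,b)=\ip ab\,\beta(a,e_{-1})=\ip ab\,\beta(e_1,e_{-1}).\qedhere
\]
\end{proof}

\section{Normality of the Elementary Subgroup}\label{sec-normality}

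\begin{lemma}\label{plane}
If $p\in Ka+Kb$ for a standard pair $(a,b)$, then $U(p)\le E$.
\end{lemma}
\begin{proof}
After conjugation we may assume that $p$ lies in $L=Ke_i\oplus Ke_j$.
Put $L'=Ke_{-i}\oplus Ke_{-j}$, so that $p^\perp=L\oplus M_0\oplus(L'\cap p^\perp)$.
For $v\in L\oplus M_0$, relations \eqref{R5} and~\eqref{R2} give $T(p,v)\in U(e_i)U(e_j)\subset E$.
In the same way $T(l,m)\in E$ for $l\in L'$.

Let $l\in L'\cap p^\perp$.
Then $T(l,-m)$ fixes $p$ and sends $m'$ to $m'+\ip m{m'}l$.
By~\eqref{R4},
\[
T(p,\ip m{m'}l)=[T(l,-m),T(p,m')]\in E .
\]
Now \eqref{U} and~\eqref{R1} give $T(p,l)\in E$, and the lemma follows.
\end{proof}

\begin{proposition}\label{elementary}
Let $u\in M$ be isotropic, and let $a,b\in M$ be orthogonal to each other. Then
\[
T\bigl(u,\ip ub a-\ip ua b\bigr)\in E .
\]
\end{proposition}
\begin{proof}
By~\eqref{R1}, $V=\{v\in u^\perp\mid T(u,cv)\in E\text{ for all }c\in K\}$ is a submodule.
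Consider the bilinear map
\[
\beta\colon M\times M\to u^\perp/V,\qquad \beta(x,y)=\ip uy x-\ip ux y+V .
\]
If $(x,y)$ is a standard pair, then $p=\ip uy x-\ip ux y$ is isotropic, and $T(u,cp)=T(p,-cu)\in E$ by \eqref{R2}, \eqref{R3} and Lemma~\ref{plane}.
So $\beta$ vanishes on standard pairs, and $\beta(a,b)=0$ by Lemma~\ref{bilinear}.
\end{proof}

\begin{corollary}\label{normality}
$E$ is normal in $G$.
\end{corollary}
\begin{proof}
For $g\in G$ and $v\in W_i$, take $u=ge_i$, $a=gv$, $b=ge_{-i}$.
This gives ${}^gT(e_i,v)=T(u,a)\in E$.
\end{proof}

\section{Relativization}

\subsection{Relative Subgroups}

As in~\cite{danilevich}, an \emph{admissible pair} $(N_0,I)$ consists of a submodule $N_0\le M_0$ and an ideal $I$ of $K$ such that $IM_0\subset N_0$, $\ip{M_0}{N_0}\subset I$ and $q(N_0)\subset I$.
It defines the submodule $N=N_0\oplus\bigoplus_iIe_i$, which satisfies
\begin{equation}\label{admissible}
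IM\subset N,\qquad \ip MN\subset I,\qquad q(N)\subset I .
\end{equation}
Let $E(N)=\EO(M,q,N_0,I)$ be the normal closure in $E$ of all $T(e_i,v)$ with $v\in W_i\cap N$.
Equivalently, it is the normal closure of all $T_{ij}(c)$ and $T_i(m)$ with $c\in I$, $m\in N_0$.
Put
\begin{align*}
G(N)&=\Orth(M,q,N_0,I)=\{g\in G\mid (g-1)M\subset N\},\\
C(N)&=\{g\in G\mid (g-\lambda)M\subset N\text{ for some }\lambda\in K\}.
\end{align*}
In the last line $1=\ip{ge_1}{ge_{-1}}\equiv\lambda^2\pmod I$, so $\lambda$ acts bijectively on $M/N$, and $gN=N$.
Thus $G(N)$ and $C(N)$ are normal subgroups of the stabilizer of $N$ in $G$.
By~\eqref{admissible}, every transvection preserves $N$, and $T(u,v)\in G(N)$ when $v\in N$.
Hence $E(N)\le G(N)\le C(N)$.

\subsection{Standard Commutator Formula}

\begin{proposition}\label{commutator}
$[C(N),E]\le E(N)$ for every admissible pair.
\end{proposition}
\begin{proof}
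Form the doubles
\[
K'=\{(c_1,c_2)\in K^2\mid c_1-c_2\in I\},\qquad
M'=\{(x_1,x_2)\in M^2\mid x_1-x_2\in N\}.
\]
By~\eqref{admissible}, componentwise operations make $M'$ a quadratic $K'$-module.
It is the orthogonal sum of $M'\cap M_0^2$ and two hyperbolic planes spanned by the vectors $(e_i,e_i)$.
Diagonal vectors show that it satisfies~\eqref{U}.

Transvections of $M'$ act componentwise.
In particular, the generators of its elementary group act as pairs $(T(e_i,w_1),T(e_i,w_2))$ with $w_1-w_2\in W_i\cap N$.
So every element of that group acts as a pair of elements of $E$ congruent modulo $E(N)$.
A pair of maps is determined by its action on $M'$, since $M'$ contains the diagonal.

Let $g\in G$ satisfy $(g-\lambda)M\subset N$, and let $v\in W_i$.
Apply Proposition~\ref{elementary} in $M'$ to
\[
u=(ge_i,\lambda e_i),\qquad a=(gv,\lambda v),\qquad b=(ge_{-i},\lambda e_{-i}).
\]
Here $\ip ab=\ip ua=0$ and $\ip ub=(1,\lambda^2)$.
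So the pair $(T(ge_i,gv),T(\lambda e_i,\lambda^3v))$ is elementary.
Its components therefore lie in $E$, and
\[
{}^gT(e_i,v)\equiv T(e_i,\lambda^4v)\equiv T(e_i,v)\pmod{E(N)},
\]
because $\lambda^4-1\in I$.
As the $T(e_i,v)$ generate $E$, we get ${}^g\eps\equiv\eps\pmod{E(N)}$ for all $\eps\in E$.
\end{proof}

\subsection{Computing the Transporter}

By definition, $\Trans_G(E,G(N))$ consists of those $g\in G$ for which $[g,\eps]\in G(N)$ for all $\eps\in E$.

\begin{proposition}\label{transporter}
For an admissible pair and $g\in G$, the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $g\in C(N)$;
\item[\textup{(b)}] $g\in\Trans_G(E,G(N))$;
\item[\textup{(c)}] $ga\in Ka+N$ for every standard vector $a$.
\end{itemize}
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b) follows from Proposition~\ref{commutator}.

(b)$\Rightarrow$(c).
Let $a=\eps e_i$, $b=\eps e_j$, $b'=\eps e_{-j}$ with $\eps\in E$, and put $\theta=T(b,a)\in E$.
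Then $(\theta-1)b'=a$ and $(\theta-1)M\subset Ka+Kb$.
Since $g\theta=[g,\theta]\theta g$, we have
\[
ga=g(\theta-1)b'\equiv(\theta-1)gb'=\mu a+\nu b\pmod N
\]
for some $\mu,\nu\in K$.
Exchanging $b$ and $b'$ gives $ga\in Ka+Kb'+N$.
Hence $\nu\equiv\ip{ga}{b'}\equiv0\pmod I$.

(c)$\Rightarrow$(a).
The map $(a,b)\mapsto\ip{ga}b+I$ vanishes on standard pairs.
By Lemma~\ref{bilinear}, there is $\lambda\in K$ with $\ip{ga}b\equiv\lambda\ip ab\pmod I$ for all $a,b\in M$.
Let $a$ be standard with $\ip a{e_{-1}}=1$, and write $ga\equiv\mu a\pmod N$.
Taking $b=e_{-1}$ gives $\mu\equiv\lambda\pmod I$, so $(g-\lambda)a\in N$.
Such vectors span $M$ by Lemma~\ref{span}.
\end{proof}

\section{Proof of the Classification}

In the next three lemmas $H$ is an $\EO$-normal subgroup of $G$.

\subsection{The Admissible Pair of a Subgroup}

\begin{lemma}\label{level}
There is an admissible pair $(N_0,I)$ such that, for all $i$ and $v\in W_i$,
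\[
T(e_i,v)\in H\iff v\in N .
\]
In particular, $E(N)\le H$.
\end{lemma}
\begin{proof}
By~\eqref{R1}, $V_i=\{v\in W_i\mid T(e_i,v)\in H\}$ is an additive group.
By~\eqref{R4}, it is stable under the operators $D_m=T(e_j,m)-1$, which act on $W_i$ by
\begin{equation}\label{operators}
D_me_{-j}=m-q(m)e_j,\qquad D_mm'=-\ip m{m'}e_j,\qquad D_me_j=0 .
\end{equation}
Thus $D_{m'}D_mv=-\ip m{m'}\ip{e_j}v e_j$.
By~\eqref{U}, $K\ip{e_j}v e_j\subset V_i$ for all $v\in V_i$ and for both choices of $j$.

Applied to $v=ce_{-j}$, this shows that $I_i=\{c\in K\mid ce_j\in V_i\}$ is an ideal independent of the sign of $j$.
Applied to an arbitrary $v\in V_i$, it shows that $\ip{e_{\pm j}}v\in I_i$.
Hence
\[
V_i=I_ie_{-j}\oplus N_i\oplus I_ie_j,\qquad\text{where }N_i=V_i\cap M_0 .
\]
Since $T(e_i,ce_j)=T(e_j,-ce_i)$, the four ideals $I_i$ are equal to one ideal $I$.
Formula~\eqref{chevalley} gives $KN_i\subset N_j$ and $q(N_i)\subset I$, so the four groups $N_i$ are equal to one submodule $N_0$.
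Finally, \eqref{operators} gives $IM_0\subset N_0$ and $\ip{M_0}{N_0}\subset I$.
\end{proof}

\subsection{Extraction of Transvections}

Fix the pair given by Lemma~\ref{level}.
The subgroup $H$ is normal in $HE$; let $\pi\colon HE\to HE/H$ be the quotient map.
For $g\in H$ we use the notation
\[
u=ge_1,\qquad s=\ip u{e_{-1}},\qquad z=\ip u{e_2}.
\]
The groups $U(e_1)$ and $U(u)={}^gU(e_1)$ have the same image $A$ under $\pi$.
Since $A$ is abelian,
\begin{equation}\label{abelian}
[\eta,\theta]\in H\qquad\text{for all }\eta\in U(e_1)\text{ and }\theta\in\pi^{-1}(A).
\end{equation}
Each of the following two lemmas uses one such commutator.

\begin{lemma}\label{first-extraction}
For every $g\in H$ there is $\lambda\in K$ such that $\ip{ga}b\equiv\lambda\ip ab\pmod I$ for all $a,b\in M$.
\end{lemma}
\begin{proof}
By Lemma~\ref{bilinear}, it suffices to show that $\ip{ga}b\in I$ for standard pairs.
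Conjugating $g$ by an element of $E$ and renumbering the hyperbolic basis, we may assume $(a,b)=(e_1,e_2)$.
So we must prove $z\in I$.

Fix $m\in M_0$ and put
\[
w=sm-\bigl(\ip mu+szq(m)\bigr)e_{-1},\qquad \sigma=T(e_{-1},zm),\qquad\rho=T(e_2,w).
\]
Then $\sigma u=u+zw$.
Also $\ip wu=-s^2zq(m)=-zq(w)$, so $\rho u=u+zw$.
Thus $\tau=\sigma^{-1}\rho\in E$ fixes $u$.
It therefore normalizes $U(u)$, and $\pi(\tau)$ normalizes $A$.

The transvection $T(e_2,e_1)$ belongs to $U(e_1)$ by~\eqref{R3} and commutes with $\rho$, while $\sigma$ fixes $e_2$.
Hence $\pi^{-1}(A)$ contains
\[
\theta={}^\tau T(e_2,e_1)=T(e_2,\sigma^{-1}e_1)=T(e_2,\,e_1-zm-te_{-1}),\qquad t=z^2q(m).
\]
Take $\eta=T(e_1,m')$, which fixes $e_2$. By \eqref{abelian} and~\eqref{R4},
\[
[\eta,\theta]=T\Bigl(e_2,\,-tm'+\bigl(z\ip m{m'}+tq(m')\bigr)e_1\Bigr)\in H .
\]
Lemma~\ref{level} gives $tm'\in N_0$ and $z\ip m{m'}+tq(m')\in I$ for all $m'$.
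The first inclusion implies $t\ip{M_0}{M_0}\subset I$, so $t\in I$ by~\eqref{U}.
The second then becomes $z\ip m{m'}\in I$.
As $m$ and $m'$ are arbitrary, $z\in I$ by~\eqref{U}.
\end{proof}

\begin{lemma}\label{second-extraction}
$H\le C(N)$.
\end{lemma}
\begin{proof}
We check condition (c) of Proposition~\ref{transporter} for all $g\in H$.
As before, we may assume $a=e_1$.
Take $\lambda$ from Lemma~\ref{first-extraction}.
Then $1=\ip{ge_1}{ge_{-1}}\equiv\lambda\ip{e_1}{ge_{-1}}\equiv\lambda^2\pmod I$, and
\[
u\equiv\lambda e_1+m\pmod{IM},
\]
where $m$ is the $M_0$-component of $u$.
It remains to prove $m\in N_0$.

The vector $p=\lambda(se_2-ze_{-1})$ is orthogonal to $u$ and congruent to $e_2$ modulo $IM$.
Put $\eta=T(e_1,e_{-2})$. By~\eqref{abelian}, $h=[\eta,T(u,p)]\in H$.
Let $G$ act on the quadratic $K/I$-module $M/IM$, and denote classes by bars.
There $\eta$ fixes $\bar u$ and sends $\bar e_2$ to $\bar e_2-\bar e_1$.
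By \eqref{R1}--\eqref{R4}, $h$ acts as
\[
T(\bar u,-\bar e_1)=T(\bar e_1,\bar u)=T(\bar e_1,\bar m).
\]
So $k=h^{-1}T(e_1,m)$ acts trivially on $M/IM$, and in particular $k\in C(N)$.
Proposition~\ref{commutator} gives $[k,E]\le E(N)\le H$.
Therefore $\pi(T(e_1,m))=\pi(k)$ commutes with $\pi(E)$.
By~\eqref{chevalley}, $T(e_2,m-q(m)e_1)\in H$, and Lemma~\ref{level} gives $m\in N_0$.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a commutative ring.
Let $(M_0,q_0)$ be a semiregular projective module of odd rank $n\ge3$ or, more generally, any quadratic module satisfying~\eqref{U}.
A subgroup $H\le\Orth(M,q)$ is $\EO$-normal if and only if
\[
\EO(M,q,N_0,I)\le H\le\Trans_{\Orth(M,q)}\bigl(\EO(M,q),\Orth(M,q,N_0,I)\bigr)
\]
for some admissible pair $(N_0,I)$.
This pair is uniquely determined by $H$.
\end{theorem}
\begin{proof}
Condition~\eqref{U} holds in the semiregular case by Lemma~\ref{semiregular}.
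By Proposition~\ref{transporter}, the inclusions in the statement read $E(N)\le H\le C(N)$.
An $\EO$-normal subgroup satisfies them by Lemmas~\ref{level} and~\ref{second-extraction}.
Conversely, they imply $[H,E]\le E(N)\le H$ by Proposition~\ref{commutator}, so $E$ normalizes $H$.

For uniqueness, suppose $E(N)\le H\le C(N)$ and let $v\in W_1$.
If $v\in N$, then $T(e_{-1},v)\in H$.
If $T(e_{-1},v)\in H$, then~\eqref{orbit} gives $e_1+v-q(v)e_{-1}\in Ke_1+N$, so $v\in N$.
Thus $H$ determines $N\cap W_1=Ie_{-2}\oplus N_0\oplus Ie_2$, and hence the pair.
\end{proof}

\end{document}
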